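\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\arm}{\mathrm{Arm}}
\newcommand{\ann}{\mathrm{Ann}}
\newcommand{\tube}{\mathrm{Tube}}

\begin{document}

\title[Subcritical Gaussian percolation via isoperimetry]{Subcritical connection probabilities of strongly correlated Gaussian fields: A short proof via isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

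\begin{abstract}
We give a short proof of the theorem of Muirhead and Severo on the subcritical one-arm probability for excursion sets of isotropic Gaussian fields whose covariance is regularly varying with index $\alpha \ge 0$. The theorem gives exponential decay if $\alpha>1$, and identifies the sub-exponential rate if $\alpha \le 1$. The upper bounds, in every regime, come from applying the Gaussian isoperimetric inequality to one min-max functional of the field. The original hypotheses of a local-global decomposition, smoothness, non-degeneracy and (where it was imposed) positivity of the covariance are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous centred stationary Gaussian field on $\R^d$, $d\ge2$, with covariance $K(x)=\E[f(0)f(x)]$, and let $B(R)$ be the closed Euclidean ball of radius $R$ about the origin. For $0\le r\le R$ we write $\arm_\ell(r,R)$ for the event that some path in $\{f\le\ell\}$ joins $\partial B(r)$ to $\partial B(R)$, and we set $\arm_\ell(R)=\arm_\ell(0,R)$. This paper is about the speed at which $\P[\arm_\ell(R)]$ tends to zero below the critical level
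\[ \ell_c=\inf\big\{\ell:\inf_{R}\P[\arm_\ell(R)]>0\big\}. \]

For the Gaussian free field on $\Z^d$, Popov and R\'ath \cite{pr15} proved exponential decay in the strongly subcritical regime when $d\ge4$, and Goswami, Rodriguez and Severo \cite{grs22} found the exact rate, of order $R/\log R$, when $d=3$. Muirhead and Severo \cite{ms24} extended this picture to smooth fields with regularly varying covariance. Their proof assumes a \emph{local-global decomposition} of $f$ into a finite-range field and a small remainder. It combines a sprinkled bootstrap, a renormalisation which treats the two fields separately, capacity estimates for unions of balls and, for logarithmically decaying covariance, a sharp threshold theorem from \cite{mrv23}. The same decomposition underlies the recent study of disconnection in \cite{cmn26}. Muirhead \cite{mui23} obtained subcritical bounds with no decomposition, but for polynomially decaying covariance these are only polynomial.

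We give a different and much shorter proof, which works directly with $f$. It rests on two observations about averages of $f$ along paths:
\begin{itemize}
\item Maximise the average of $f$ over the probability measures on a path with energy at most $v$, and then minimise over paths. The result is as concentrated as a single Gaussian variable of variance $v$, however many paths there are.
\item The median of this quantity satisfies a simple inequality from one scale to the next, because a long path contains well-separated short ones.
\end{itemize}

Throughout, $K$ is isotropic and is identified with a function on $[0,\infty)$. The symbols $\sim$, $\asymp$, $o(\cdot)$ and $O(\cdot)$ have their usual meaning, and $e_1,\dots,e_d$ is the standard basis of $\R^d$.

\subsection{A first example}
The result is easiest to state for the planar Cauchy fields. With $\mathrm{B}$ denoting the Beta function, define
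\[ c_\alpha=\frac1\pi\,\mathrm{B}\Big(\frac{1+\alpha}2,\frac{1+\alpha}2\Big)\cos\Big(\frac{\pi\alpha}2\Big),\qquad\alpha\in[0,1), \]
and note that $c_0=1$.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{ms24}}]\label{t:cauchy}
Let $d=2$ and $K(x)=(1+|x|^2)^{-\alpha/2}$ with $\alpha>0$, and let $\ell<0$. Then, as $R\to\infty$,
\[ -\log\P[\arm_\ell(R)]\ \begin{cases}\ \asymp R&\text{if }\alpha>1,\\ \ \sim\ell^2R/(4\log R)&\text{if }\alpha=1,\\ \ \sim c_\alpha\ell^2R^\alpha/2&\text{if }\alpha<1.\end{cases} \]
\end{theorem}

\subsection{The general statement}
The following is our only hypothesis, and it is in force for the rest of the paper.

\begin{assumption}\label{a:main}
The covariance $K$ is isotropic, eventually positive, and regularly varying with index $\alpha\ge0$, meaning that $K(ax)/K(x)\to a^{-\alpha}$ as $x\to\infty$ for each $a>0$. If $\alpha\in\{0,1\}$ then $K(x)\sim x^{-\alpha}(\log x)^{-\gamma}$, with $\gamma>0$ if $\alpha=0$ and $\gamma<1$ if $\alpha=1$.
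\end{assumption}

We use the two auxiliary levels of \cite{ms24}. Let $\ann_\ell(R)=\arm_\ell(R,2R)$. Let $\tube_\ell(R;\rho)$ be the event that a path in $\{f\le\ell\}\cap([0,R]\times[0,R^\rho]^{d-1})$ joins the faces $\{x_1=0\}$ and $\{x_1=R\}$ of this box. Set
\[ \ell_c^*=\sup\{\ell:\P[\ann_\ell(R)]\to0\},\qquad \ell_c^{**}=\inf\{\ell:\P[\tube_\ell(R;\rho)]\to1\text{ for all }\rho>0\}. \]
For large $R$, each of $\arm_\ell(2R)$ and $\tube_\ell(2R;1/2)$ implies $\ann_\ell(R)$, so $\ell_c^*\le\min\{\ell_c,\ell_c^{**}\}$. Finally define the rate
\[ I(R)=\frac{c_\alpha}{K(R)}\quad\text{if }\alpha\in[0,1),\qquad\qquad I(R)=\frac{1-\gamma}{2K(R)\log R}\quad\text{if }\alpha=1. \]

\begin{theorem}\label{t:main}
Suppose that Assumption \ref{a:main} holds and $\ell<\ell_c^*$. Let $P_R$ denote either $\P[\arm_\ell(R)]$ or $\P[\arm_\ell(1,R)]$.
\begin{enumerate}
\item If $\alpha>1$, then $-\log P_R\asymp R$.
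\item If $\alpha\in(0,1]$, then
\begin{equation}\label{e:main}
\frac{(\ell_c^*-\ell)^2}2\le\liminf_{R\to\infty}\frac{-\log P_R}{I(R)}\le\limsup_{R\to\infty}\frac{-\log P_R}{I(R)}\le\frac{(\ell_c^{**}-\ell)^2}2 .
\end{equation}
\item If $\alpha=0$, then \eqref{e:main} holds with $\ell_c^{**}$ replaced by $\ell_c$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains the main theorem of Muirhead and Severo \cite[Theorem 1.11]{ms24}. There it is also assumed that $\alpha<d$, that $f$ is $C^2$, that the support of its spectral measure contains an open set, and that $f$ has a local-global decomposition. Moreover $K\ge0$ is assumed in (1) and in the statements about $\arm_\ell(R)$. As in \cite{ms24}, the theorem does not assert that the three critical levels agree.
\end{remark}

Theorem \ref{t:cauchy} follows by the duality argument of \cite[Remark 1.13]{ms24}. It needs the value of the planar critical level, which plays no part in the proof of Theorem \ref{t:main}.

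\begin{proof}[Proof of Theorem \ref{t:cauchy}]
For these fields $\ell_c^*=\ell_c=0$ by \cite{mrv23}, so it is enough to show that $\ell_c^{**}\le0$. Let $u,\rho>0$. If $\tube_u(R;\rho)$ fails then, by planar duality on a fine mesh, $\{f\ge u/2\}$ crosses the tube from bottom to top. Since $f$ and $-f$ have the same law, this has probability at most $(R+1)\P[\arm_{-u/2}(1,R^\rho)]$, which tends to zero by Theorem \ref{t:main}.
\end{proof}

\subsection{Sketch of the proof and its sources}
The main task is to bound $P_R$ from above. Consider
\[ X_{R,v}=\inf_\eta\ \sup_\mu\int f\,d\mu, \]
where $\eta$ ranges over paths which start near the origin and travel distance $R$, and $\mu$ over probability measures on $\eta$ with $\mathrm{Var}[\int f\,d\mu]\le v$. An arm in $\{f\le\ell\}$ forces $X_{R,v}\le\ell$. By isoperimetry this has probability at most $e^{-(m-\ell)^2/(2v)}$, provided that the median $m$ of $X_{R,v}$ exceeds $\ell$. So we must show that $m$ is still at least about $\ell_c^*$ when $v$ is as small as $1/I(R)$, or $C/R$ if $\alpha>1$.

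For this we cut a path into $n$ separated pieces and mix the measures which they carry. This reduces $v$, while the median drops by at most $O(\sqrt{v\log n})$. Repeating the step with $n=2$ settles the cases $\alpha>1$ and $\alpha=0$. If $\alpha\in(0,1]$, one further step with large $n$ gives the constant. The lower bounds come from explicit Cameron--Martin shifts.

Several ingredients are borrowed. For $v=K(0)$, the variable $X_{R,v}$ is the usual threshold of a crossing event, whose concentration is exploited in \cite{mrv23,mui23}; the paper \cite{mui23} also uses isoperimetry, to prove decoupling inequalities. Averaging with equilibrium weights and applying Gaussian concentration is due to Sznitman \cite{szn15}, and is combined with concentric shells in \cite{grs22,ms24}. In those works concentration is applied to one part of a decomposed field, separately for each coarse-grained configuration. Minimal energies on paths appear in \cite{ams14} in the limit of high levels. The extraction of a set of large capacity from a path by dyadic splitting is used by R\'ath \cite{rat15}, and nearly doubling scales come from \cite{pt15,pr15}. Our lower bounds for $\alpha\le1$ follow the strategy of \cite{grs22,ms24}. The new step is to place the optimisation over paths and measures inside the functional, and to renormalise its median.

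\subsection{Outline of the paper}
Section \ref{s:prelim} recalls two classical Gaussian facts and computes the potential of a segment. Section \ref{s:X} introduces $X_{R,v}$. The upper and lower bounds on $P_R$ are proved in Sections \ref{s:upper} and \ref{s:lower}. Since $\arm_\ell(R)\subseteq\arm_\ell(1,R)$, we bound the probability of the second event from above and that of the first from below.

\section{Preliminaries}\label{s:prelim}

\subsection{Gaussian fields: Energy, isoperimetry, and shifts}
We regard $f$ as a random element of $C(\R^d)$, with the topology of locally uniform convergence. Crossing events are analytic subsets of this space, and so are measurable for the completed law.

The Cameron--Martin space $H$ consists of the functions $h(x)=\E[\xi f(x)]$, where $\xi$ lies in the closed linear span of the variables $f(y)$. Its norm is given by $\|h\|^2=\E[\xi^2]$. The \emph{potential} and the \emph{energy} of a compactly supported finite measure $\mu$ are
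\[ h_\mu(x)=\int K(x-y)\,d\mu(y),\qquad E(\mu)=\iint K(x-y)\,d\mu(x)\,d\mu(y). \]
Taking $\xi=\int f\,d\mu$ shows that $h_\mu\in H$ and $\|h_\mu\|^2=E(\mu)$. By Cauchy--Schwarz,
\begin{equation}\label{e:cs}
\Big|\int h\,d\mu\Big|\le\|h\|\sqrt{E(\mu)}\qquad\text{for all }h\in H.
\end{equation}

We use the isoperimetric inequality of Borell and Sudakov--Tsirelson in the following form.

\begin{proposition}[{See \cite[Theorem 4.3.3]{bog98}}]\label{p:iso}
Let $A,A'\subseteq C(\R^d)$ be Borel and let $t\ge0$. Suppose that $\P[f\in A]\ge1/2$, and that $A+h\subseteq A'$ for every $h\in H$ with $\|h\|\le t$. Then $\P[f\notin A']\le\frac12e^{-t^2/2}$.
\end{proposition}

The second fact is a standard consequence of the Cameron--Martin formula.

\begin{proposition}\label{p:shift}
For every event $A$, every $h\in H$ and every $q>1$,
\[ \P[f\in A]\ge\P[f-h\in A]^{q/(q-1)}e^{-q\|h\|^2/2}. \]
\end{proposition}

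\begin{proof}
Let $\xi$ correspond to $h$. By the Cameron--Martin formula \cite[Section 2.4]{bog98} and H\"older's inequality,
\[ \P[f-h\in A]=\E\big[\mathbf 1_{f\in A}\,e^{-\xi-\|h\|^2/2}\big]\le\P[f\in A]^{1-1/q}\,e^{(q-1)\|h\|^2/2}.\qedhere \]
\end{proof}

\subsection{The potential of a line segment}
Let $\bar K(x)=\sup_{y\ge x}|K(y)|$. We need three basic properties of regular variation \cite[Theorems 1.2.1, 1.5.3 and 1.5.6]{bgt87}. The convergence $K(ax)/K(x)\to a^{-\alpha}$ is locally uniform in $a>0$. We have $\bar K\sim K$ (for $\alpha=0$ this is clear from the assumed form of $K$). Finally, Potter's bound and the boundedness of $\bar K$ give, for each $\beta>\alpha$, a constant $C$ such that
\begin{equation}\label{e:potter}
\bar K(uR)\le Cu^{-\beta}K(R)\qquad\text{for all }u\in(0,1]\text{ and all large }R.
\end{equation}

For $\alpha\in[0,1]$, let $p$ be the probability density on $(0,1)$ proportional to $(t(1-t))^{(\alpha-1)/2}$. If $\alpha=1$ then $p\equiv1$. If $\alpha<1$ then $p$ is the classical Riesz equilibrium density \cite{lan72}:
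\begin{equation}\label{e:riesz}
\int_0^1|t-t'|^{-\alpha}p(t')\,dt'=1/c_\alpha\qquad\text{for all }t\in[0,1].
\end{equation}
To check this, take the branch of $F(z)=(z(z-1))^{(\alpha-1)/2}(z-t)^{-\alpha}$ on $\mathbb C\setminus[0,1]$ with $F(z)\sim1/z$ at infinity. On the upper side of the cut $\mathrm{Im}\,F=-\cos(\pi\alpha/2)|F|$, to the left and to the right of $t$ alike. Integrating around the cut gives $\cos(\pi\alpha/2)\int_0^1|F|=\pi$, which is \eqref{e:riesz}.

The next lemma transfers \eqref{e:riesz} to the kernel $K$, allowing an error $r$ in the distances.

\begin{lemma}\label{l:pot}
Let $\alpha\in[0,1]$, and let $r=r(R)\ge1$ satisfy $r=R^{o(1)}$. Define
\[ K^+(x)=\bar K\big(\max\{x-r,x/4\}\big),\qquad K^-(x)=\min_{[x,x+r]}K, \]
and $U^\pm(t)=\int_0^1K^\pm(R|t-t'|)p(t')\,dt'$. Then for each $\delta\in(0,1/2)$, as $R\to\infty$,
\[ \sup_{[0,1]}U^+\le\frac{1+o(1)}{I(R)}\qquad\text{and}\qquad\inf_{[\delta,1-\delta]}U^-\ge\frac{1-o(1)}{I(R)}. \]
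\end{lemma}

\begin{proof}
We have $|K^\pm(x)|\le\bar K(x/4)$ for all $x$, and $K^\pm(x)\sim K(x)$ uniformly over $x\ge r\log R$.

Suppose that $\alpha<1$, and choose $\beta$ and $q$ with $\alpha<\beta<1/q<(1+\alpha)/2$. The functions $u\mapsto K^\pm(Ru)/K(R)$ converge pointwise on $(0,1)$ to $u^{-\alpha}$. By \eqref{e:potter} they are dominated by a multiple of $u^{-\beta}$, so they converge in $L^q(0,1)$. Since $(1-\alpha)/2<1-1/q$, the density $p$ lies in the dual of $L^q$. H\"older's inequality and \eqref{e:riesz} now give $U^\pm/K(R)\to1/c_\alpha$ uniformly on $[0,1]$.

Suppose that $\alpha=1$, so that $RU^\pm(t)=\int_0^{tR}K^\pm+\int_0^{(1-t)R}K^\pm$. Both $\int_0^yK$ and $\int_0^y\bar K$ are asymptotic to $(\log y)^{1-\gamma}/(1-\gamma)$ as $y\to\infty$. In particular the integral of $|K^\pm|$ over $[0,r\log R]$ is $o((\log R)^{1-\gamma})$. Hence, uniformly over $y\in[\delta R,R]$,
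\[ \int_0^yK^\pm\sim\frac{(\log R)^{1-\gamma}}{1-\gamma}\sim\frac R{2I(R)}. \]
This gives the second claim and, because $K^+\ge0$, also the first.
\end{proof}

\section{Averaged thresholds: Concentration and gluing}\label{s:X}

In this section we use only that $f$ is a continuous stationary Gaussian field with $\bar K\to0$.

\begin{definition}
An \emph{$R$-arm} is a path which starts in $B(R/3)$ and whose endpoints are at distance at least $R$. For $R,v>0$ and $g\in C(\R^d)$, the \emph{averaged threshold} is
\[ X_{R,v}(g)=\inf_{R\text{-arms }\eta}\ \sup\Big\{\int g\,d\mu:\ \mu\text{ is a probability measure on }\eta,\ E(\mu)\le v\Big\}, \]
with $\sup\emptyset=-\infty$. We abbreviate $X_{R,v}=X_{R,v}(f)$ and denote its largest median by
\[ m(R,v)=\sup\{\ell\in\R:\P[X_{R,v}\ge\ell]\ge1/2\}\in[-\infty,\infty). \]
\end{definition}

For fixed $\eta$ the supremum is either continuous in $g$ or identically $-\infty$. So $X_{R,v}(\cdot)$ is upper semicontinuous, and in particular Borel. Both $X_{R,v}$ and $m(R,v)$ are non-decreasing in $v$.

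\begin{lemma}[Concentration]\label{l:conc}
For all $R,v>0$ and $u\ge0$,
\begin{equation}\label{e:conc}
\P[X_{R,v}<m(R,v)-u]\le\tfrac12e^{-u^2/(2v)}.
\end{equation}
Consequently, if $R\ge3$ and $\ell<\ell'<m(R,v)$, then
\begin{equation}\label{e:arm}
\P[\arm_\ell(1,R+1)]\le e^{-(\ell'-\ell)^2/(2v)}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $m=m(R,v)$ is finite, so that $\P[X_{R,v}\ge m]\ge1/2$. By \eqref{e:cs},
\[ X_{R,v}(g+h)\ge X_{R,v}(g)-\sqrt v\,\|h\|\qquad\text{for all }g\in C(\R^d),\ h\in H. \]
Proposition \ref{p:iso} with $A=\{X_{R,v}\ge m\}$, $A'=\{X_{R,v}\ge m-u\}$ and $t=u/\sqrt v$ gives \eqref{e:conc}. On $\arm_\ell(1,R+1)$ there is an $R$-arm on which $f\le\ell$, so $X_{R,v}\le\ell<m-(\ell'-\ell)$. This gives \eqref{e:arm}.
\end{proof}

\begin{lemma}[Gluing]\label{l:glue}
Let $n\ge2$ be an integer, let $0<s\le L$, and set $R=n(L+s)$. Given $v>0$ and a probability vector $(\lambda_1,\dots,\lambda_n)$, define
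\begin{equation}\label{e:w}
w=v\sum_i\lambda_i^2+\sum_{i\ne j}\lambda_i\lambda_j\bar K\big(|i-j|(L+s)-L\big).
\end{equation}
Then for all $\ell\in\R$,
\begin{equation}\label{e:union}
\P[X_{R,w}<\ell]\le(17n)^d\,\P[X_{L,v}<\ell],
\end{equation}
and moreover
\begin{equation}\label{e:glue}
m(R,w)\ge m(L,v)-\sqrt{2dv\log(17n)}.
\end{equation}
\end{lemma}

\begin{proof}
Cover $B(4R/3)$ by balls $z+B(L/3)$, $z\in Z$, with $|Z|\le(1+8R/L)^d\le(17n)^d$. We claim that, for every $g$,
\begin{equation}\label{e:det}
X_{R,w}(g)\ge\min_{z\in Z}X_{L,v}(g(z+\cdot)).
\end{equation}
Let $a$ be a real number below the right-hand side, and let $\eta$ be an $R$-arm starting at $x$. For $1\le i\le n$ it has a subpath $\eta_i$ which stays in the shell
\[ \big\{y:\ (i-1)(L+s)\le|y-x|\le(i-1)(L+s)+L\big\} \]
and runs from the inner radius to the outer radius. This subpath starts in $B(4R/3)$ and its endpoints are at distance at least $L$, so $\eta_i-z$ is an $L$-arm for some $z\in Z$. Hence $\eta_i$ carries a probability measure $\mu_i$ with $E(\mu_i)\le v$ and $\int g\,d\mu_i>a$. For $i\ne j$, the $i$-th and $j$-th shells are at distance at least $|i-j|(L+s)-L$. So $\mu=\sum_i\lambda_i\mu_i$ is a probability measure on $\eta$ with $E(\mu)\le w$ and $\int g\,d\mu>a$, which proves \eqref{e:det}.

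Stationarity and a union bound give \eqref{e:union}. If $\ell$ equals the right-hand side of \eqref{e:glue}, which we may assume is finite, then \eqref{e:union} and \eqref{e:conc} give $\P[X_{R,w}<\ell]\le1/2$. This is \eqref{e:glue}.
\end{proof}

The definition of $\ell_c^*$ enters the upper bounds only through the next lemma.

\begin{lemma}[Initial scale]\label{l:init}
For each fixed $\eps>0$, we have $\liminf_{R\to\infty}m(R,\eps)\ge\ell_c^*$.
\end{lemma}

\begin{proof}
Fix $\ell<\ell_c^*$ and $n\ge2$ with $K(0)/n<\eps$. Apply Lemma \ref{l:glue} with $L=s=R/(2n)$, $v=K(0)$ and $\lambda_i=1/n$. For large $R$ we have $w\le K(0)/n+\bar K(L)\le\eps$. Dirac masses have energy $K(0)$, so if $X_{L,K(0)}<\ell$ then $f<\ell$ on some $L$-arm, and $\ann_\ell(L/3)$ occurs. By \eqref{e:union},
\[ \P[X_{R,\eps}<\ell]\le(17n)^d\,\P[\ann_\ell(L/3)]\to0.\qedhere \]
\end{proof}

\section{Upper bounds: Exponential decay and sharp constants}\label{s:upper}

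We prove the following two estimates on the median.

\begin{proposition}\label{p:poly}
Let $\alpha>0$, $\beta\in(0,\alpha)\cap(0,1]$ and $\ell<\ell_c^*$. There is a $C>0$ such that $m(R,CR^{-\beta})>\ell$ for all large $R$.
\end{proposition}

\begin{proposition}\label{p:sharp}
Let $\alpha\in[0,1]$ and $\ell<\ell_c^*$. There is a function $v(R)\le(1+o(1))/I(R)$ such that $m(R,v(R))>\ell$ for all large $R$.
\end{proposition}

\begin{proof}[Proof of the upper bounds on $P_R$ in Theorem \ref{t:main}]
Fix $\ell'\in(\ell,\ell_c^*)$. If $\alpha>1$, then \eqref{e:arm} and Proposition \ref{p:poly}, at level $\ell'$ and with $\beta=1$, give exponential decay. If $\alpha\le1$, then \eqref{e:arm} and Proposition \ref{p:sharp} give
\[ -\log\P[\arm_\ell(1,R+1)]\ge(1-o(1))(\ell'-\ell)^2I(R)/2. \]
Since $I(R+1)\sim I(R)$, it remains only to let $\ell'\uparrow\ell_c^*$.
\end{proof}

Both propositions use the case $n=2$, $\lambda_1=\lambda_2=1/2$ of Lemma \ref{l:glue}. Given $R_0,v_0>0$ and gaps $s_j\in(0,R_j]$, define
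\begin{equation}\label{e:rec}
R_{j+1}=2(R_j+s_j),\qquad v_{j+1}=\tfrac12\big(v_j+\bar K(s_j)\big).
\end{equation}
Iterating \eqref{e:glue} gives, with $C_d=\sqrt{2d\log34}$,
\begin{equation}\label{e:iter}
m(R_k,v_k)\ge m(R_0,v_0)-C_d\sum_{j<k}\sqrt{v_j}\qquad\text{for all }k\ge0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:poly}]
Fix $\ell'\in(\ell,\ell_c^*)$, and then $\eps>0$ with $C_d\sum_{j\ge0}(2\eps\,2^{-\beta j})^{1/2}<\ell'-\ell$. In \eqref{e:rec} take $v_0=\eps$ and $s_j=R_j/(j+1)^2$. Then
\[ R_j=2^jR_0\prod_{i=1}^j(1+i^{-2})\in[2^jR_0,\ 6\cdot2^jR_0]. \]
We have $s_j\ge2^jR_0/(j+1)^2$, and $\bar K(x)=O(x^{-\beta'})$ for some $\beta'>\beta$. Together with Lemma \ref{l:init}, this gives an $r>0$ such that, whenever $R_0\ge r$,
\[ \sum_{j\ge0}2^{\beta j}\bar K(s_j)\le\eps\qquad\text{and}\qquad m(R_0,\eps)\ge\ell'. \]
Since $\beta\le1$, we have $2^{\beta(j+1)}v_{j+1}\le2^{\beta j}v_j+2^{\beta j}\bar K(s_j)$. Therefore $v_j\le2\eps\,2^{-\beta j}$ for all $j$, and \eqref{e:iter} gives $m(R_k,v_k)>\ell$ for all $k$.

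The ratios $R_{j+1}/R_j$ lie in $[2,4]$ and do not depend on $R_0$. So every $R\ge r$ equals $R_k$ for some $k\ge0$ and some $R_0\in[r,4r]$. Then $2^k\ge R/(24r)$, and hence $v_k\le2\eps(24r/R)^\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
Fix $\ell'\in(\ell,\ell_c^*)$. All limits are as $R\to\infty$.

\smallskip\noindent\textbf{Case $\alpha=0$.} Fix $\eps>0$ with $4C_d\sqrt\eps<\ell'-\ell$, and let $k=\lceil(\log\log R)^2\rceil$. In \eqref{e:rec} take $v_0=\eps$ and $s_j=R_j=4^{j-k}R$, so that $R_k=R$. By induction, $v_j\le2^{-j}\eps+\bar K(R_0)$. Since $\log R_0\sim\log R$, we have $\bar K(R_0)\sim K(R)\sim(\log R)^{-\gamma}$. Also $2^{-k}=o(K(R))$. It follows that
\[ v_k\le(1+o(1))K(R)\qquad\text{and}\qquad\sum_{j<k}\sqrt{v_j}\le4\sqrt\eps+k\sqrt{\bar K(R_0)}=4\sqrt\eps+o(1). \]
By Lemma \ref{l:init} and \eqref{e:iter}, $m(R,v_k)>\ell$ for large $R$. As $I(R)=1/K(R)$, we may take $v(R)=v_k$.

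\smallskip\noindent\textbf{Case $\alpha\in(0,1]$.} Fix $\beta\in(0,\alpha)$. If $\alpha=1$, take it so close to $1$ that $2/\beta-2<1-\gamma$. We apply Lemma \ref{l:glue} with
\[ n=\big\lceil R(\log R)^{-2/\beta}\big\rceil,\qquad L=s=\frac R{2n},\qquad\lambda_i=\int_{J_i}p,\qquad\text{where }J_i=\Big[\frac{i-1}n,\frac in\Big]. \]
Since $L\asymp(\log R)^{2/\beta}$, Proposition \ref{p:poly} provides $v=O((\log R)^{-2})$ with $m(L,v)>\ell'$. Then $v\log n\to0$, so \eqref{e:glue} gives $m(R,w)>\ell$ for large $R$. It remains to bound the two terms of $w$ in \eqref{e:w}.

Because $\alpha>0$ we have $p\in L^2$, and Cauchy--Schwarz gives $\sum_i\lambda_i^2\le\|p\|_{L^2}^2/n$. So the first term is $O(R^{-1}(\log R)^{2/\beta-2})$. This is $o(1/I(R))$: for $\alpha<1$ because $I(R)=R^{\alpha+o(1)}$, and for $\alpha=1$ by the choice of $\beta$.

For the second term, let $i\ne j$, $t\in J_i$ and $t'\in J_j$. Then $x=R|t-t'|$ is at most $2(|i-j|+1)L$, so
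\[ |i-j|(L+s)-L=(2|i-j|-1)L\ge\max\{x-3L,\ x/4\}. \]
By Lemma \ref{l:pot} with $r=3L$, the second term is therefore at most
\[ \int_0^1\!\!\int_0^1K^+(R|t-t'|)\,p(t)p(t')\,dt\,dt'\le\frac{1+o(1)}{I(R)}. \]
So we may take $v(R)=w$.
\end{proof}

\section{Lower bounds}\label{s:lower}

We record two facts for the case $\alpha\le1$. First, suppose that $h=h_R\in H$ satisfies
\begin{equation}\label{e:goal}
\liminf_{R\to\infty}\P[f-h\in\arm_\ell(R)]>0\qquad\text{and}\qquad\|h\|^2\le(a+o(1))I(R).
\end{equation}
Since $I(R)\to\infty$, Proposition \ref{p:shift} gives, on letting $R\to\infty$ and then $q\downarrow1$,
\[ \limsup_{R\to\infty}\frac{-\log\P[\arm_\ell(R)]}{I(R)}\le\frac a2. \]
Second, for a line segment $S$ let $\mu_S$ be the image of $p(t)\,dt$ under an affine bijection $[0,1]\to S$. Since $K\le K^+$, Lemma \ref{l:pot} gives
\begin{equation}\label{e:energy}
E(\mu_S)\le(1+o(1))/I(R)\qquad\text{if $S$ has length }R.
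\end{equation}

\begin{proof}[Proof of the lower bounds on $P_R$ in Theorem \ref{t:main}]
Throughout, $R$ is large.

\smallskip\noindent\textbf{Case $\alpha=0$.} Fix $\ell'>\ell_c$, and let $\mu=\mu_S$ for $S=[2R,3R]e_1$. Distances between points of $S$ and points of $B(R)$ lie in $[R,4R]$, so $h_\mu\sim K(R)=1/I(R)$ uniformly on $B(R)$. Define $h=(\ell'-\ell)h_\mu/\min_{B(R)}h_\mu$. Then $h\ge\ell'-\ell$ on $B(R)$, so
\[ \P[f-h\in\arm_\ell(R)]\ge\P[\arm_{\ell'}(R)], \]
which is bounded away from zero. By \eqref{e:energy}, condition \eqref{e:goal} holds with $a=(\ell'-\ell)^2$. Now let $\ell'\downarrow\ell_c$.

\smallskip\noindent\textbf{Case $\alpha\in(0,1]$.} Fix $\ell'>\ell_c^{**}$ and $\delta\in(0,1/2)$. By a diagonal argument there is a positive $\rho=\rho(R)\to0$ such that $\P[\tube_{\ell'}(R;\rho)]\to1$. Let $T=[0,R]\times[0,R^\rho]^{d-1}$, let $F=T\cap\{x_1=0\}$, and let $r=\sqrt d\,R^\rho+\log R$. Then $r\to\infty$, $r=R^{o(1)}$ and $0\in F\subseteq B(r)$. We use one shift to open the tube and another, of negligible norm, to open $F$.

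Let $R'=R/(1-2\delta)$, and let $\mu=\mu_S$ for $S=[-\delta R',(1-\delta)R']e_1$. Each $x\in T$ has first coordinate $(t-\delta)R'$ with $t\in[\delta,1-\delta]$, and lies within distance $r$ of the first axis. So Lemma \ref{l:pot} at scale $R'$ gives $h_\mu(x)\ge U^-(t)\ge(1-o(1))/I(R')$, uniformly on $T$. Define $h_1=(\ell'-\ell)h_\mu/\min_Th_\mu$. Then $h_1\ge\ell'-\ell$ on $T$ and, by \eqref{e:energy},
\[ \|h_1\|^2\le(1+o(1))(\ell'-\ell)^2I(R')\sim(1-2\delta)^{-\alpha}(\ell'-\ell)^2I(R). \]

Next define $h_0(x)=r^{d+3}K(x+re_1)$. We have $|x+re_1|\ge r$ on $T$, and $|x+re_1|\le2r$ on $F$. Since $K>0$ on $[r,\infty)$ and $K\ge r^{-2}$ on $[r,2r]$, it follows that $h_0\ge0$ on $T$ and $h_0\ge r^{d+1}$ on $F$. Moreover $\|h_0\|^2=r^{2d+6}K(0)=o(I(R))$.

The supremum of a continuous Gaussian field on a compact set is integrable, so by stationarity $\E[\max_{B(r)}|f|]=O(r^d)$. By Markov's inequality, the event
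\[ \tube_{\ell'}(R;\rho)\cap\big\{\max_Ff\le\ell+r^{d+1}\big\} \]
has probability tending to one. On this event, $f-h_0-h_1\le\ell$ both on $F$ and on a path from $F$ to $\{x_1=R\}$. Hence $h=h_0+h_1$ satisfies \eqref{e:goal} with $a=(1-2\delta)^{-\alpha}(\ell'-\ell)^2$. Now let $\delta\downarrow0$ and $\ell'\downarrow\ell_c^{**}$.

\smallskip\noindent\textbf{Case $\alpha>1$.} For $K\ge0$ the bound follows at once from positive association, as noted in \cite{ms24}. The following argument needs no sign condition. Let $n=\lceil R\rceil$, and for $1\le j\le n$ let $M_j$ be the least non-negative integer such that $f\le\ell+M_j$ on $[j-1,j]e_1$. Fix an integer $b\ge2\E[M_1^2]$. By Markov's inequality, $\sum_jM_j^2\le bn$ with probability at least $1/2$. At most $\binom{bn+n}n\le2^{(b+1)n}$ vectors of non-negative integers satisfy this constraint. So there is a deterministic vector $(k_j)$ with
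\[ \sum_jk_j^2\le bn\qquad\text{and}\qquad\P[M_j=k_j\text{ for all }j]\ge2^{-(b+1)n-1}. \]
Fix $r$ such that $K>0$ on $[r,\infty)$, let $\kappa=\min_{[r,r+1]}K$, and define
\[ h(x)=\kappa^{-1}\sum_{j=1}^nk_jK(x-je_1-re_2). \]
All terms are non-negative on the first axis, so $h\ge k_j$ on $[j-1,j]e_1$. Thus $f-h\le\ell$ on $[0,n]e_1$ whenever $M_j=k_j$ for all $j$. Since $\alpha>1$,
\[ \|h\|^2=\kappa^{-2}\sum_{i,j}k_ik_jK(|i-j|)\le\kappa^{-2}bn\sum_{i\in\Z}|K(|i|)|=O(R). \]
Proposition \ref{p:shift} with $q=2$ gives $\P[\arm_\ell(R)]\ge e^{-O(R)}$, which completes the proof.
\end{proof}

\end{document}
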